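\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\bo}{{\mathfrak b}}
\newcommand{\ag}{{\mathfrak a}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Classification of simple real Lie bialgebras]{A direct proof of the classification of simple real Lie bialgebras}
\author{Claude}
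\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Andruskiewitsch--Jancsa classification of almost factorizable Lie bialgebra structures on absolutely simple real Lie algebras. The theorem of Belavin and Drinfeld is not assumed; it is obtained along the way.
\end{abstract}
\maketitle

\section*{Introduction}

Lie bialgebras are the infinitesimal counterparts of Poisson--Lie groups. Belavin and Drinfeld \cite{BD2} found all the factorizable ones whose Lie algebra is complex and simple. Andruskiewitsch and Jancsa \cite{AJ} deduced the corresponding list for the real Lie algebras that are \emph{absolutely simple}, that is, have simple complexification. Here the objects to be listed are the \emph{almost factorizable} Lie bialgebras, those with factorizable complexification.

We prove their theorem directly, in the following form.

\begin{theorem}\label{main}
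Let $(\g_0,\delta)$ be an absolutely simple real Lie bialgebra that is not triangular, and let $\g$ be its complexification. There are a unique Cartan subalgebra $\h$ of $\g$ and a unique system of simple roots $\Delta$ such that, for suitable generators $e_{\pm\alpha}$, $\alpha\in\Delta$, one has $(\g_0,\delta)=(\g^\sigma,\partial r_0)$ with
\begin{equation}\label{r0}
r_0=t\Bigl(\frac12\sum_{\alpha,\beta\in\Delta}\lambda_{\alpha,\beta}\,h_\alpha\wedge h_\beta+\frac12\sum_{\alpha\in\Phi^+}x_{-\alpha}\wedge x_\alpha+\sum_{\alpha,\beta\in\Phi^+,\ \alpha\prec\beta}x_{-\alpha}\wedge x_\beta\Bigr),
\end{equation}
where the involution $\sigma=\varsigma_\mu$ or $\omega_{\mu,J}$, the BD-triple $(\Gamma_1,\Gamma_2,T)$, the continuous parameter $\lambda$ and the scalar $t$ are as in a row of Table \ref{tab}. Conversely, every datum in the table defines an almost factorizable real Lie bialgebra.

Two data define isomorphic Lie bialgebras if and only if they lie in the same row, have the same $t$, and an automorphism of the Dynkin diagram carries the $\mu$, $J$, $T$, $\lambda$ of one to those of the other.
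\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{5.3cm}|l|l|l|l|}
\hline
$\g_0$ & $\sigma$ & BD-triple & Parameter & $t\in$\\ \hline
the split form & $\varsigma_{\id}$ & any & $\lambda_{\alpha,\beta}\in\R$ & $\R_{>0}$\\ \hline
$\mathfrak{su}(n,n+1)$, $\mathfrak{su}(n+1,n+1)$,\newline $\mathfrak{so}(n-1,n+1)$, EII
& $\varsigma_\mu$, $\mu\ne\id$ & $\mu$-stable & $\lambda_{\alpha,\beta}=\overline{\lambda_{\mu\alpha,\mu\beta}}$ & $\R_{>0}$\\ \hline
the compact form & $\omega_{\id,\Delta}$ & $\Gamma_1=\Gamma_2=\emptyset$ & $\lambda_{\alpha,\beta}\in i\R$ & $i\R_{>0}$\\ \hline
$\mathfrak{su}(p,q)$, $\mathfrak{so}(2p,q)$, $\mathfrak{sp}(p,q)$,\newline $\mathfrak{sp}(n,\R)$, $\mathfrak{so}^*(2n)$, EII, EIII,\newline EV--EIX, FI, FII, G
& $\omega_{\id,J}$, $J\ne\Delta$ & $\Gamma_1=\Gamma_2=\emptyset$ & $\lambda_{\alpha,\beta}\in i\R$ & $i\R_{>0}$\\ \hline
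$\mathfrak{sl}(n+1,\R)$, $\mathfrak{sl}(n,\mathbb H)$ ($n\ge2$),\newline $\mathfrak{so}(p,q)$ ($p,q$ odd), EI, EIV
& $\omega_{\mu,J}$, $\mu\ne\id$ & $\mu$-antistable & $\lambda_{\alpha,\beta}=-\overline{\lambda_{\mu\alpha,\mu\beta}}$ & $i\R_{>0}$\\ \hline
\end{tabular}
\medskip
\caption{The data. Here $\mu$ is a diagram automorphism with $\mu^2=\id$, and $J$ is a union of $T$-strings $S$ satisfying $\mu S=S$. See subsections \ref{inv} and \ref{bd} for the definitions.}\label{tab}
\end{table}

The statement contains three corrections to the one in \cite{AJ}. The set $J$ may contain roots moved by $\mu$, triality is allowed in type $D_4$, and $\mathfrak{sp}(n,\R)$ is added to the fourth row. Remark \ref{compare} recovers the original formulation and shows that the first two changes are necessary.

The proof in \cite{AJ} starts from the Belavin--Drinfeld theorem. It recovers $\h$ by applying the bracket to $r_0$, compares \eqref{r0} with its transforms term by term, and reconstructs $T$ from the order $\prec$. Panov's classification of real Manin triples \cite{P1,P2} also starts from that theorem, as does the approach by Galois cohomology \cite{PS,KPS,AP}; see \cite{CGR} for earlier results. Delorme \cite{De} obtains the Belavin--Drinfeld theorem and a result of Panov from a general theory of Manin triples, by induction on the rank.

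We view $2r_0/t$ as an operator $R$ on $\g$. Its generalized eigenspaces determine a triangular decomposition with no choices, so the conjugation and all isomorphisms respect it. One bracket, formula \eqref{key}, then yields both the BD-triple and the condition on $\lambda$. Reality and isomorphism are decided together, by a computation on simple root vectors alone.

Several tools are borrowed. The Cayley transform of $R$ and the associated subalgebra of $\g\oplus\g$ come from \cite{BD2,STS}. The use of generalized eigenspaces and fixed-point-free automorphisms to obtain solvable subalgebras goes back to the study of trigonometric solutions in \cite{BD1}. Our final rescaling of generators is that of \cite{AJ}, applied to strings of roots in place of single roots. Sign invariants of the kind recorded by $J$ also occur in \cite{P1}.

Section 1 fixes the notation and states the classical facts that we use. Section 2 contains three lemmas and the proof of the theorem.

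\section{Preliminaries}

\subsection{Conventions}\label{conv}
Let $\g$ be a finite-dimensional complex simple Lie algebra with Killing form $(\ |\ )$. A Cartan subalgebra $\h$ and simple roots $\Delta$ amount to a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$. We write $\Phi^+$ for the positive roots and $h_\alpha\in\h$ for the vector dual to $\alpha$. A \emph{frame} consists of $\h$, $\Delta$ and generators $e_{\pm\alpha}\in\g_{\pm\alpha}$, $\alpha\in\Delta$, with $(e_\alpha|e_{-\alpha})=1$, so that $[e_\alpha,e_{-\alpha}]=h_\alpha$. All frames are conjugate under $\Aut\g$.

We put $a\wedge b=a\otimes b-b\otimes a$ and identify $a\otimes b$ with the operator $x\mapsto(a|x)b$. Then $\Lambda^2\g$ is the space of skew operators and the Casimir element $\Omega$ is the identity. If $\varphi$ is a linear or antilinear automorphism of $\g$, then $(\varphi\otimes\varphi)r=\varphi r\varphi^{-1}$.

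We shall use the classical fact that \emph{every automorphism of a nonzero complex semisimple Lie algebra has the eigenvalue $1$} \cite{BM,J}. Dividing by the radical, one sees that a finite-dimensional complex Lie algebra with an automorphism not having this eigenvalue is solvable.

\subsection{Involutions}\label{inv}
Fix a frame. Let $\eps=\pm1$, let $\pi$ be a diagram automorphism, and let $c\in(\C^\times)^\Delta$. By Serre's presentation, exactly one linear and exactly one antilinear automorphism $\varphi$ of $\g$ satisfy
\[
\varphi(e_{\pm\alpha})=c_\alpha^{\pm1}\,e_{\pm\eps\pi\alpha},\qquad\alpha\in\Delta.
\]
We say that they have \emph{type} $(\eps,\pi,c)$; note that $\varphi(h_\alpha)=\eps h_{\pi\alpha}$. Every linear or antilinear automorphism with $\varphi(\h)=\h$ and $\varphi(\n_+)=\n_\eps$ has such a type, since it permutes the root spaces.

Suppose that $\mu^2=\id$, and that $J\subset\Delta$ satisfies $\mu J=J$. We define two antilinear involutions: $\varsigma_\mu$ has type $(1,\mu,1)$, and $\omega_{\mu,J}$ has type $(-1,\mu,c)$, where $c=-1$ on $J$ and $c=1$ elsewhere.

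\subsection{Real forms and their diagrams}\label{forms}
The involution $\varsigma_\mu$ preserves $\h\oplus\n_+$. Its fixed algebra is therefore the quasi-split form whose Satake diagram has no black vertices and has the arrows $\mu$. It is split when $\mu=\id$.

The fixed algebra of $\omega=\omega_{\id,\Delta}$ is the compact form. Every $\sigma=\omega_{\mu,J}$ commutes with $\omega$, so $\sigma\omega$ restricts to a Cartan involution of $\g^\sigma$. Since $\sigma\omega(e_\alpha)=-c_\alpha e_{\mu\alpha}$, the algebra $\g^\sigma$ has the Vogan diagram with involution $\mu$ whose painted vertices are the $\mu$-fixed roots outside $J$. The standard lists of these diagrams, \cite[Ch.~X]{H} and \cite[Ch.~VI]{Kn}, give the first column of Table \ref{tab}. That column plays no further role.

\subsection{Lie bialgebras}\label{bialg}
For a skew operator $R$ on $\g$, put
\[
\el=\el(R)=\{((R+1)x,(R-1)x):x\in\g\}=\{(u,v)\in\g\oplus\g:(R-1)u=(R+1)v\}.
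\]
Skewness gives
\begin{equation}\label{iso}
(u|u')=(v|v')\qquad\text{for all }(u,v),(u',v')\in\el.
\end{equation}

\begin{definition}
An \emph{$R$-operator} is a skew operator $R$ such that $\el(R)$ is a subalgebra of $\g\oplus\g$. Written out, this is the equation $[Rx,Ry]-R([Rx,y]+[x,Ry])=-[x,y]$.
\end{definition}

If $R$ is an $R$-operator, so are $-R$ and $\varphi R\varphi^{-1}$, for $\varphi$ linear or antilinear.

We recall the usual reduction to this equation; see \cite{ES,STS}. Let $\g_0=\g^\sigma$ be a real form. By Whitehead's lemma and $(\Lambda^2\g)^\g=0$, each cocycle $\g_0\to\Lambda^2\g_0$ is $\partial r_0$ for a unique $r_0\in\Lambda^2\g_0$. Put $Y(x,y)=[r_0x,r_0y]-r_0([r_0x,y]+[x,r_0y])$. The co-Jacobi identity holds if and only if the alternating form $(Y(x,y)|z)$ is invariant. The invariant alternating $3$-forms on $\g$ are the multiples of $([x,y]|z)$, so the condition is
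\[
Y(x,y)=-\tfrac14t^2[x,y]\qquad\text{with }t^2\in\R.
\]
The triangular case is $t=0$. Otherwise $r_0+\frac t2\Omega$ solves the classical Yang--Baxter equation, the bialgebra is almost factorizable, and we fix $t$ by requiring $t\in\R_{>0}\cup i\R_{>0}$.

Write $r_0=\frac t2R$. The non-triangular Lie bialgebras on real forms of $\g$ are thus the triples $(t,R,\sigma)$ in which $R$ is an $R$-operator, $\sigma$ is an antilinear involution, and
\begin{equation}\label{real}
\sigma R\sigma^{-1}=\eps R,\qquad \eps=t/\bar t=\pm1.
\end{equation}
Isomorphic bialgebras have the same $t$. The isomorphisms $(t,R,\sigma)\to(t,R',\sigma')$ are the linear automorphisms $\varphi$ with $\varphi R\varphi^{-1}=R'$ and $\varphi\sigma=\sigma'\varphi$.

\subsection{Belavin--Drinfeld data}\label{bd}
Fix a frame.

\begin{definition}
A \emph{BD-triple} is a bijection $T:\Gamma_1\to\Gamma_2$ between subsets of $\Delta$ that preserves inner products and has no cycles. It partitions $\Delta$ into \emph{$T$-strings} $\{\alpha,T\alpha,\dots,T^k\alpha\}$, where $k\ge0$, $\alpha\notin\Gamma_2$ and $T^k\alpha\notin\Gamma_1$. It is \emph{$\mu$-stable} if $\mu T\mu^{-1}=T$ and \emph{$\mu$-antistable} if $\mu T\mu^{-1}=T^{-1}$. Such equalities include equality of the domains.
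\end{definition}

A \emph{continuous parameter} for $T$ is a tensor $\lambda\in\h\otimes\h$ such that $\lambda+\lambda^{21}$ is the identity of $\h$ and $(T\alpha\otimes1)\lambda+(1\otimes\alpha)\lambda=0$ for $\alpha\in\Gamma_1$. It is determined by
\[
L=\lambda-\lambda^{21}=\sum_{\alpha,\beta\in\Delta}\lambda_{\alpha,\beta}\,h_\alpha\wedge h_\beta,\qquad\lambda_{\alpha,\beta}=-\lambda_{\beta,\alpha},
\]
which can be any skew operator on $\h$ satisfying
\begin{equation}\label{cont}
(L-1)h_\alpha=(L+1)h_{T\alpha},\qquad\alpha\in\Gamma_1.
\end{equation}

Let $\ag_i$ be the semisimple subalgebra generated by the $e_{\pm\alpha}$, $\alpha\in\Gamma_i$. The isomorphism $\widehat T:\ag_1\to\ag_2$, $e_{\pm\alpha}\mapsto e_{\pm T\alpha}$, preserves $(\ |\ )$, because an invariant form on $\ag_1$ is determined by its restriction to a Cartan subalgebra. Extend $\widehat T$ by zero on $\ag_1^\perp$ and restrict it to $\n_+$; call the result $\tau_+$. Define $\tau_-$ on $\n_-$ in the same way from $\widehat T^{-1}$. These maps are adjoint to each other. They are Lie algebra endomorphisms, since $\ag_i^\perp\cap\n_\pm$ is an ideal of $\n_\pm$. On generators,
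\begin{equation}\label{tau}
\tau_+e_\alpha=e_{T\alpha},\qquad\tau_-e_{-\alpha}=e_{-T^{-1}\alpha},
\end{equation}
where a term with an undefined index is zero. In particular $\tau_\pm$ are nilpotent.

Extend $T$ additively to the positive roots of $\ag_1$, and write $\alpha\prec\beta$ if $\beta=T^k\alpha$ for some $k\ge1$. The root vectors in \eqref{r0} are normalized by $(x_\alpha|x_{-\alpha})=1$, by $x_\alpha=e_\alpha$ for simple $\alpha$, and by $\widehat Tx_\alpha=x_{T\alpha}$ whenever $T\alpha$ is defined. The skew operator $2r_0/t$ given by \eqref{r0} then preserves $\h$ and $\n_\pm$, and equals $1+2\tau_++2\tau_+^2+\cdots$ on $\n_+$. Thus \eqref{r0} says that $r_0=\frac t2R(T,L)$, where
\begin{equation}\label{normal}
R(T,L)=L\ \text{ on }\h,\qquad R(T,L)=\pm(1+\tau_\pm)(1-\tau_\pm)^{-1}\ \text{ on }\n_\pm.
\end{equation}

\section{Proof of the main theorem}

Call a triangular decomposition \emph{adapted} to $R$ if its three summands are $R$-stable and $R\mp1$ is nilpotent on $\n_\pm$. For instance, the decomposition given by the frame is adapted to $R(T,L)$.

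\begin{lemma}\label{canon}
Every $R$-operator has exactly one adapted triangular decomposition.
\end{lemma}

\begin{proof}
Let $N=\dim\g$, $\s_\pm=(R\pm1)^N\g$ and $\ka_\pm=\ker(R\mp1)^N$. Thus $\ka_\pm$ is the generalized eigenspace of $R$ for $\pm1$, and $\s_\pm$ is the sum of those for the eigenvalues other than $\mp1$. Since $R$ is skew,
\[
\s_\pm^\perp=\ka_\pm\subset\s_\pm,\qquad\s_++\s_-=\g.
\]
In particular the Killing form vanishes on $\ka_\pm$. Replacing $R$ by $-R$ exchanges the signs, so it is enough to argue for one of them.

\medbreak
\emph{Step 1: $\s_\pm$ are solvable subalgebras.} Let $\theta=(R-1)(R+1)^{-1}$, an operator on $\s_+$. Call $(u_0,\dots,u_N)$ a chain if $(u_j,u_{j+1})\in\el$ for all $j<N$. Each $u\in\s_+$ begins the chain $(\theta^ju)$. Conversely, a chain satisfies $(R-1)^Nu_0=(R+1)^Nu_N\in\s_+$, and so $u_0\in\s_+$, because $R-1$ is invertible on $\g/\s_+$. The termwise bracket of two chains is a chain. Hence $\s_+$ is a subalgebra. Moreover $\theta$ is a Lie algebra endomorphism, its graph being $\el\cap(\s_+\oplus\s_+)$.

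The ideal $\ka_+=\ker\theta^N$ of $\s_+$ is solvable by Cartan's criterion. On $\s_+/\ka_+$ the map $\theta$ induces an automorphism, which does not have the eigenvalue $1$ since $1-\theta=2(R+1)^{-1}$. By subsection \ref{conv} this quotient is solvable, and hence so is $\s_+$.

\medbreak
\emph{Step 2: the decomposition.} Let $\bo_\pm\supset\s_\pm$ be any Borel subalgebras. Their sum is $\g$, so they are opposite. They define a triangular decomposition with $\h=\bo_+\cap\bo_-$ and
\[
\n_\pm=\bo_\pm^\perp\subset\ka_\pm\subset\s_\pm\subset\bo_\pm.
\]
Thus $\s_+=(\s_+\cap\h)\oplus\n_+$. No root $\gamma$ vanishes on $\s_+\cap\h$: otherwise $h_\gamma\in\s_+^\perp=\ka_+$, whereas $(h_\gamma|h_\gamma)\ne0$. It follows that
\begin{equation}\label{derived}
\n_\pm=[\s_\pm,\s_\pm],\qquad\h=(\n_++\n_-)^\perp.
\end{equation}
So $\n_+$ is stable under $\theta$, and hence under $R|_{\s_+}=(1+\theta)(1-\theta)^{-1}$. Likewise $\n_-$ is $R$-stable, and then so is $\h$. As $\n_\pm\subset\ka_\pm$, the decomposition is adapted.

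Finally, any adapted decomposition has $\n_\pm\subset\ka_\pm$, that is, $\s_\pm\subset\h\oplus\n_\pm$. It therefore satisfies \eqref{derived}, which proves uniqueness.
\end{proof}

Together with Lemma \ref{canon}, the next statement is the theorem of Belavin and Drinfeld.

\begin{lemma}\label{BD}
{\rm(a)} Every $R$-operator equals $R(T,L)$ for some frame, some BD-triple $T$ and some skew $L$ satisfying \eqref{cont}.

{\rm(b)} Every such $R(T,L)$ is an $R$-operator.
\end{lemma}

\begin{proof}
In both parts we have a skew operator $R$ and an adapted decomposition. Put $L=R|_\h$ and $\tau_\pm=(R\mp1)(R\pm1)^{-1}$ on $\n_\pm$; in (b) these are the maps of subsection \ref{bd}. The $\tau_\pm$ are nilpotent and mutually adjoint, and $\el=\el_+\oplus\el_0\oplus\el_-$, where
\[
\el_+=\{(x,\tau_+x):x\in\n_+\},\qquad\el_0=\el\cap(\h\oplus\h),\qquad\el_-=\{(\tau_-y,y):y\in\n_-\}.
\]
Given generators $e_{\pm\alpha}$, let $E_\alpha=(e_\alpha,\tau_+e_\alpha)$ and $F_\beta=(\tau_-e_{-\beta},e_{-\beta})$ for $\alpha,\beta\in\Delta$.

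\medbreak
(a). As $\el_\pm=\el\cap(\n_\pm\oplus\n_\pm)$ is a subalgebra, $\tau_\pm$ is a Lie algebra endomorphism. So $\tau_-$ preserves $[\n_-,\n_-]$, and $\tau_+$ preserves its annihilator in $\n_+$, which is the span of the $e_\alpha$. The same holds with the signs exchanged. By adjointness there is one matrix $(m_{\alpha\beta})$ with $\tau_+e_\alpha=\sum_\beta m_{\alpha\beta}e_\beta$ and $\tau_-e_{-\beta}=\sum_\alpha m_{\alpha\beta}e_{-\alpha}$. Hence
\begin{equation}\label{key}
[E_\alpha,F_\beta]=m_{\alpha\beta}\,(h_\alpha,h_\beta).
\end{equation}
Thus $(h_\alpha,h_\beta)\in\el$ whenever $m_{\alpha\beta}\ne0$. For two such pairs $(\alpha,\beta)$ and $(\alpha',\beta')$, formula \eqref{iso} gives $(\alpha|\alpha')=(\beta|\beta')$ and $\|\alpha-\alpha'\|=\|\beta-\beta'\|$. In particular $\alpha=\alpha'$ if and only if $\beta=\beta'$. These pairs therefore form the graph of a bijection $T:\Gamma_1\to\Gamma_2$ preserving inner products. It has no cycles, because $\tau_+$ is nilpotent. The relation $(h_\alpha,h_{T\alpha})\in\el$ is \eqref{cont}. Rescale the generators successively along each string so that $m_{\alpha,T\alpha}=1$. Then \eqref{tau} holds, and $R=R(T,L)$.

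\medbreak
(b). Now $\el_+$ and $\el_-$ are the subalgebras generated by the $E_\alpha$ and by the $F_\beta$, and $\el_0$ is abelian. By \eqref{tau} and \eqref{cont}, $[E_\alpha,F_\beta]$ is either $0$ or $(h_\alpha,h_{T\alpha})\in\el_0$. If $z=(u,v)\in\el_0$, then \eqref{iso} gives $\alpha(u)=(T\alpha)(v)$ for $\alpha\in\Gamma_1$. Hence $[z,E_\alpha]=\alpha(u)E_\alpha$ and $[z,F_\beta]=-\beta(v)F_\beta$ for all $\alpha,\beta\in\Delta$, and $\el_0$ normalizes $\el_\pm$. Induction on the length of brackets gives $[E_\alpha,\el_-]\subset\el_0+\el_-$ and $[F_\beta,\el_+]\subset\el_0+\el_+$. So the normalizer of the subspace $\el$ contains $\el_0$ and all $E_\alpha$, $F_\beta$. Being a subalgebra, it contains $\el$.
\end{proof}

\begin{lemma}\label{transport}
Let $R=R(T,L)$ and $R'=R(T',L')$ in a common frame, and let $\eps=\pm1$. A linear or antilinear automorphism $\varphi$ satisfies $\varphi R\varphi^{-1}=\eps R'$ if and only if it has a type $(\eps,\pi,c)$ and
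\[
\varphi L\varphi^{-1}=\eps L',\qquad\pi T\pi^{-1}=(T')^{\eps},\qquad c\text{ is constant on each $T$-string}.
\]
\end{lemma}

\begin{proof}
The decomposition $\varphi\n_-\oplus\varphi\h\oplus\varphi\n_+$ is adapted to $\varphi R\varphi^{-1}$, and $\n_{-\eps}\oplus\h\oplus\n_\eps$ is adapted to $\eps R'$. If the two operators are equal, then $\varphi$ has a type $(\eps,\pi,c)$ by Lemma \ref{canon}.

Let $\varphi$ have such a type. Both operators are skew and preserve $\h$ and $\n_\pm$, so they are equal exactly when they agree on $\h$ and on $\n_\eps$. Agreement on $\h$ is the first condition. By \eqref{normal}, agreement on $\n_\eps$ means $\varphi\tau_+=\tau'_\eps\varphi$ on $\n_+$. Both sides preserve brackets, so this can be tested on generators, where it reads
\[
c_{T\alpha}\,e_{\eps\pi T\alpha}=c_\alpha\,e_{\eps(T')^\eps\pi\alpha},\qquad\alpha\in\Delta,
\]
undefined terms being zero. This is equivalent to the other two conditions.
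\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Normal form.} Let $(t,R,\sigma)$ be the triple of subsection \ref{bialg}, and $\eps=t/\bar t$. By Lemma \ref{BD}, $R=R(T,L)$ in some frame. By Lemma \ref{canon}, its $\h$ and $\Delta$ are unique. By Lemma \ref{transport}, condition \eqref{real} says exactly that $\sigma$ has a type $(\eps,\mu,c)$, that $c$ takes a constant value $c_S$ on each $T$-string $S$, and that
\begin{equation}\label{rows}
\mu T\mu^{-1}=T^\eps,\qquad\lambda_{\alpha,\beta}=\eps\,\overline{\lambda_{\mu\alpha,\mu\beta}}.
\end{equation}
These are the restrictions on $T$ and $\lambda$ in the table, since $T=T^{-1}$ forces $\Gamma_1=\emptyset$. In particular $\mu$ permutes the strings. The equation $\sigma^2=\id$ means that $\mu^2=\id$ and $\overline{c_S}\,c_{\mu S}^{\,\eps}=1$.

For $\alpha\in S$, replace $e_{\pm\alpha}$ by $d_S^{\pm1}e_{\pm\alpha}$, with one scalar $d_S\in\C^\times$ per string. This leaves $R(T,L)$ unchanged and replaces $c_S$ by $c_S\,\overline{d_S}\,d_{\mu S}^{-\eps}$. We treat each orbit $\{S,\mu S\}$ separately.
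\begin{itemize}
\item If $\mu S\ne S$, take $d_S=1/\overline{c_S}$ and $d_{\mu S}=1$. Then $c_S$ becomes $1$, and hence so does $c_{\mu S}$.
\item If $\mu S=S$ and $\eps=1$, then $|c_S|=1$. Take $d_S^2=c_S$; then $c_S$ becomes $1$.
\item If $\mu S=S$ and $\eps=-1$, then $c_S$ is real. Take $d_S=|c_S|^{-1/2}$; then $c_S$ becomes $\pm1$.
\end{itemize}
Now $\sigma=\varsigma_\mu$ if $t$ is real, and $\sigma=\omega_{\mu,J}$, with $J$ as in the table, if $t$ is imaginary. The algebra $\g^\sigma$ was identified in subsection \ref{forms}.

\medbreak
\emph{Converse.} For any datum in the table, $R(T,L)$ is an $R$-operator by Lemma \ref{BD}, and \eqref{real} holds by \eqref{rows} and Lemma \ref{transport}. So the datum defines an almost factorizable real Lie bialgebra.

\medbreak
\emph{Isomorphisms.} Realize two data in a common frame, with involutions of types $(\eps,\mu,c)$ and $(\eps',\mu',c')$, and let $\varphi$ be an isomorphism between their bialgebras. Then $t=t'$, so $\eps=\eps'$. By Lemma \ref{transport}, $\varphi$ has a type $(1,\pi,d)$, where $\pi$ carries $T,\lambda$ to $T',\lambda'$ and $d$ is constant on $T$-strings. Evaluating $\varphi\sigma=\sigma'\varphi$ on $e_\alpha$ gives
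\[
\pi\mu=\mu'\pi,\qquad c_\alpha\,d_{\mu\alpha}^{\,\eps}=\overline{d_\alpha}\,c'_{\pi\alpha}.
\]
So $\pi$ maps the $T$-strings preserved by $\mu$ onto the $T'$-strings preserved by $\mu'$. If $\eps=-1$ and $\alpha$ lies in such a string, then $c_\alpha=|d_\alpha|^2c'_{\pi\alpha}$. Hence $J'=\pi J$. Thus $\pi$ carries the first datum to the second, and they lie in the same row. Conversely, if $t=t'$ and $\pi$ carries one datum to the other, the linear automorphism of type $(1,\pi,1)$ is an isomorphism.
\end{proof}

\begin{remark}\label{compare}
In \cite{AJ} the set $J$ is contained in the set $\Delta^\mu$ of $\mu$-fixed simple roots, and the generators that define $\sigma$ are chosen independently of the $x_\alpha$. To obtain that formulation, keep the $x_\alpha$ and change the sign of $e_{\pm\alpha}$ for one root in each pair $\{\alpha,\mu\alpha\}\subset J\setminus\Delta^\mu$. In the new generators $\omega_{\mu,J}$ becomes $\omega_{\mu,J\cap\Delta^\mu}$.

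For antistable $T$, the map $\mu$ reverses each string that it preserves. Such a string contains a fixed root if its cardinality is odd, and a root with $T\alpha=\mu\alpha$ if it is even. So $J\cap\Delta^\mu$ determines $J$, and may replace it in the isomorphism criterion, unless $T\alpha=\mu\alpha$ for some $\alpha$.

This exception does occur. Let $\g=\mathfrak{sl}(3,\C)$, $\Delta=\{\alpha,\beta\}$, $\Gamma_1=\{\alpha\}$ and $T\alpha=\mu\alpha=\beta$. Since $(\alpha|\alpha)=\frac13$, equation \eqref{cont} gives $L=2h_\alpha\wedge h_\beta$, which satisfies \eqref{rows} with $\eps=-1$. For each $t\in i\R_{>0}$, the choices $J=\emptyset$ and $J=\Delta$ give non-isomorphic Lie bialgebra structures on $\mathfrak{sl}(3,\R)$, although $J\cap\Delta^\mu=\emptyset$ for both.

Finally, the criterion in \cite{AJ} mentions only diagram automorphisms of order $2$. Outside type $D_4$ these are all the nontrivial ones. In type $D_4$, take the split form and $\Gamma_1=\emptyset$. A generic real $L$ has trivial stabilizer in the group $S_3$ of diagram automorphisms. Then $L$ and its image under triality give isomorphic bialgebras, but no automorphism of order at most $2$ relates them.
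\end{remark}

\end{document}
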